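\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\qaf}{U_q(\hat{\mathfrak{g}})}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ttimes}{\,\overline{\otimes}\,}

\allowdisplaybreaks

\title[Conjugation formulas for unitriangular R-matrices]{Short proofs of the conjugation formulas for unitriangular R-matrices of quantum affine algebras and Yangians}
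\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Zhang expressed the unitriangular R-matrices of a quantum affine algebra, with one tensor factor evaluated at a finite-dimensional representation, as conjugates of Theta series by T-series. We prove these formulas directly from the Gauss decomposition of the universal R-matrix. A comparison of weights replaces the theorem that the Drinfeld coproduct is a twist of the Drinfeld--Jimbo coproduct, and the polynomiality of Theta series is not assumed.

We also prove Zhang's formulas for shifted Yangians, by applying the Leibniz rule to one derivation for each Dynkin node. This proof needs no module theory and no finite-dimensionality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Glie$ be a finite-dimensional complex simple Lie algebra, and let $q\in\BC^{\times}$ be of infinite order. The universal R-matrix of the quantum affine algebra $\qaf$ is the product of an upper unitriangular factor, an abelian factor and a lower unitriangular factor $\BR^-(z)$. The two outer factors are infinite ordered products over real roots \cite{Da1}, and they are hard to evaluate on representations.

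Zhang \cite{Z2} recently found a closed expression for these evaluations. A tuple $\Bp=(\Bp_i)$ of polynomials of constant term 1 determines a T-series $T_{\Bp}(z)$ of Frenkel--Hernandez \cite{FH}, and a Theta series $\Theta_{\Bp}(z)$ which measures how far the T-series is from being grouplike \cite{Z1}. If a representation $\varphi$ annihilates the series $\Bp_i(v)x_i^+(v)$, then
$$ (\Id\otimes\varphi)(\BR^-(z)) = (T_{\Bp}(z)\otimes 1)^{-1}\times(\tau_z\otimes\varphi)(\Theta_{\Bp}(1))\times(T_{\Bp}(z)\otimes 1), $$
where $\tau_z$ is the spectral parameter map. This is one of the four conjugation formulas that make up the main theorem \cite[Theorem 3.3]{Z2}. Two analogous formulas hold for shifted Yangians \cite[Theorem 7.3]{Z2}.

\medskip

In this paper we give simpler proofs of all six formulas (Theorems \ref{thm: qaf} and \ref{thm: Yangian}).

In the quantum affine case, the proof in \cite{Z2} is a short deduction from two substantial theorems. One is the polynomiality of Theta series, due to Zhang \cite{Z1} and Hernandez--Zhang; see \cite[Theorem 2.3]{Z2}, and \cite{N} for an approach by shuffle algebras. The other is the theorem of Khoroshkin--Tolstoy \cite{KT} and Enriquez--Khoroshkin--Pakuliak \cite{EKP} that the unitriangular R-matrices twist the Drinfeld--Jimbo coproduct into the Drinfeld coproduct. By \cite[Remark 3.4]{Z2} the first theorem follows from the second, so the difficulty lies in the twist theorem. Its proof in \cite{EKP} goes through twists of topological doubles and the convexity of circular Cartan--Weyl bases.

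We show that the twist theorem can be dropped. Let $h$ be a logarithmic Drinfeld--Cartan generator. In the equation $R\,\Delta(h)=\Delta^{\mathrm{op}}(h)\,R$, move the upper factor of $R$ next to $\Delta^{\mathrm{op}}(h)$ and the lower factor next to $\Delta(h)$. One side becomes lower triangular and the other upper triangular, so both are diagonal. This is all that the conjugation formulas require. Apart from the Gauss decomposition, which defines the objects in the statement, the only input is the classical estimate for the weights occurring in $\Delta(h)$. The passage from there to the formulas, by exponentiation and specialization, is Zhang's. We carry it out for the four cases at once.

\medskip

In the Yangian case, the proof in \cite{Z2} composes three isomorphisms of completed triple tensor product modules. It takes from \cite{Z1} an associativity theorem for trivial modules, the S-series, the R-matrices of one-dimensional modules and the polynomiality of Theta series. It also requires the compatibility of shifted coproducts with spectral parameters \cite[\S 5]{Z2} and intertwining equations for the full Drinfeld--Cartan series of shifted Yangians \cite[\S 6]{Z2}. An algebraic variant, still based on S-series and on these intertwining equations, is mentioned after \cite[Theorem 7.3]{Z2}.

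We use none of these results. We test the defining equations of the unitriangular R-matrix and of the Theta series on one element $t_i$ for each Dynkin node. They become first order equations for a common derivation, and the Leibniz rule shows that the Theta series is a ratio of two transforms of the R-matrix. The two conjugation formulas and the polynomiality can be read off from this identity, Eq.~\eqref{equ: ratio Yangian}.

\medskip

Several of the ideas have precedents. The comparison of an upper with a lower triangular element is the usual proof that Gauss decompositions are unique. A comparison of this kind, for the two factors of the R-matrix of a double, occurs in \cite[\S 2.1]{EKP}. Hernandez \cite{H} used the weight estimate for $\Delta(h)$ to construct algebraic stable maps, and related them to the unitriangular R-matrices on finite-dimensional modules. The derivations in our Yangian proof, and the fact that they have no common kernel off the diagonal, come from the construction of Gautam--Toledano Laredo--Wendlandt \cite[\S 4]{GTLW}; they also appear in \cite[Proposition 6.3]{Z2}. Milot \cite{M} computed Theta series in type A by testing their defining equations on the generators $x_{i,0}^+$.

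\medskip

Section \ref{sec: qaf} fixes the notation for quantum affine algebras and states the results that we quote. Section \ref{sec: proof qaf} proves the four quantum affine formulas. Sections \ref{sec: Yangian} and \ref{sec: proof Yangian} do the same for shifted Yangians. We keep the conventions of \cite{Z2}, but no result of that paper is used in a proof.

\section{Preliminaries on quantum affine algebras} \label{sec: qaf}

This section introduces the unitriangular R-matrices, the T-series and the Theta series. We work over $\BC$ and put $\BN:=\BZ_{\geq 0}$.

Let $(\alpha_i)_{i\in I}$ be the simple roots of $\Glie$ and $\Phi$ the set of positive roots. Normalize the invariant form so that short roots have square length 2, and put $b_{ij}:=(\alpha_i,\alpha_j)$. Write $\BQ$ for the root lattice, $\BQ_+:=\sum_{i}\BN\alpha_i$ and $\BQ_-:=-\BQ_+$. We abbreviate $x\otimes 1+1\otimes x$ to $\square(x)$.

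\begin{defi}
Let $\BA$ and $\BB$ be $\BQ$-graded algebras. Consider a formal sum $X=\sum_{\beta\in\BQ}X_{\beta}$, where $X_{\beta}$ is an element of $\BA_{-\beta}\otimes\BB_{\beta}$ or a series with coefficients in this space. The component $X_0$ is the {\it diagonal part} of $X$. We call $X$ {\it lower triangular} if it is supported on $\BQ_+$, {\it upper triangular} if it is supported on $\BQ_-$, and {\it unitriangular} if it is lower triangular with $X_0=1\otimes 1$. We write $\BA\ttimes\BB:=\prod_{\beta\in\BQ_+}\BA_{-\beta}\otimes\BB_{\beta}$.
\end{defi}

Lower triangular sums form an algebra on which $X\mapsto X_0$ is multiplicative. Those with diagonal part $1\otimes 1$ are invertible, by the geometric series. The same holds for upper triangular sums.

\subsection{Generators and gradings}
Let $U:=\qaf$ be the untwisted quantum affine algebra of central charge zero, without derivation. Its Drinfeld--Jimbo generators have coproducts
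$$ \Delta(E_i)=E_i\otimes 1+K_i\otimes E_i,\quad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i^{-1},\quad \Delta(K_i)=K_i\otimes K_i. $$
The algebra $U$ is also generated by the Drinfeld generators $x_{i,m}^{\pm}$, $h_{i,s}$ and $K_i^{\pm1}$, for $i\in I$, $m\in\BZ$ and $s\in\BZ\setminus\{0\}$; see \cite{B,Da2}. The $h_{i,s}$ and $K_i^{\pm1}$ generate a commutative subalgebra $U^0$. With $[n]_q:=\frac{q^n-q^{-n}}{q-q^{-1}}$, the $h_{i,s}$ are normalized by
\begin{equation} \label{rel: h x}
[h_{i,s},x_{j,m}^{\pm}]=\pm\frac{[sb_{ij}]_q}{s}\,x_{j,m+s}^{\pm}.
\end{equation}
Let $U^{\pm}$ be the subalgebra generated by the $x_{i,m}^{\pm}$, and put $x_i^{\pm}(v):=\sum_{m\in\BZ}x_{i,m}^{\pm}v^m$.

The Hopf algebra $U$ is graded by a weight in $\BQ$ and by a degree in $\BZ$. The pair (weight, degree) is $(\pm\alpha_i,m)$ for $x_{i,m}^{\pm}$, is $(0,s)$ for $h_{i,s}$, and is $(0,0)$ for $K_i$. Subscripts in $\BQ$ refer to weight spaces. The algebra homomorphisms $\tau_{z^{\pm1}}:U\longrightarrow U[z,z^{-1}]$ multiply an element of degree $n$ by $z^{\pm n}$.

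\subsection{The universal R-matrix}
After $\tau_z$ is applied to its first tensor factor, the universal R-matrix of \cite[Theorem 2]{Da1} reads
\begin{equation} \label{equ: Gauss}
R(z)=\BR_{21}^+(z)\times R^0(z)q^{-t_{\infty}}\times\BR^-(z).
\end{equation}
The subscript $21$ denotes the flip, and $R^0(z)\in 1+z(U^0\otimes U^0)[[z]]$. The symbol $q^{-t_{\infty}}$ enters only through conjugation, which is the automorphism
$$ x\otimes y\mapsto K_{\gamma}^{-1}x\otimes yK_{\beta}^{-1}\quad\textrm{for $x\in U_{\beta}$ and $y\in U_{\gamma}$.} $$
Here $K_{\beta}:=\prod_i K_i^{n_i}$ for $\beta=\sum_i n_i\alpha_i$. The {\it unitriangular R-matrices} are ordered products
\begin{align*}
\BR^-(z)&=\prod_{n>0,\ \gamma\in\Phi}e_{\gamma}\left(K_{\gamma}E_{n\delta-\gamma}\otimes F_{n\delta-\gamma}K_{\gamma}^{-1}\,z^n\right),\\
\BR^+(z)&=\prod_{n\geq0,\ \gamma\in\Phi}e_{\gamma}\left(F_{n\delta+\gamma}\otimes E_{n\delta+\gamma}\,z^n\right).
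\end{align*}
Each $e_{\gamma}$ is a rescaled $q$-exponential; we only need that it is a power series of constant term 1. The tensors of root vectors in both products belong to $U^-_{-\gamma}\otimes U^+_{\gamma}$ by \cite[Proposition 9.3]{Da2}. Hence $\BR^{\pm}(z)$ are unitriangular, and
\begin{equation} \label{equ: R shape}
\BR_{\beta}^{\pm}(z)\in(U^-_{-\beta}\otimes U^+_{\beta})[[z]],\qquad \BR^-(z)\in 1+z(U\otimes U)[[z]].
\end{equation}

Let $\mathbb{U}$ be the algebra of formal sums $\sum_{\beta}X_{\beta}$, with $X_{\beta}\in U_{-\beta}\otimes U_{\beta}$, which are supported on some translate of $\BQ_-$. By \eqref{equ: R shape}, the series $\BR^+_{21}(z)$, $R^0(z)$ and $\BR^-(z)$ are invertible in $\mathbb{U}[[z]]$. So conjugation by $R(z)$ is a well-defined automorphism $\Ad_{R(z)}$ of $\mathbb{U}((z))$.

\begin{theorem}\cite[Theorem 2, Proposition 7.1]{Da1} \label{thm: Damiani}
Let $h=h_{i,s}$ with $i\in I$ and $s\neq0$.
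\begin{itemize}
\item[(1)] The automorphism $\Ad_{R(z)}$ sends $(\tau_z\otimes\Id)\Delta(h)$ to $(\tau_z\otimes\Id)\Delta^{\mathrm{op}}(h)$.
\item[(2)] The element $\Delta(h)\in U\otimes U$ is lower triangular with diagonal part $\square(h)$.
\end{itemize}
\end{theorem}

Part (1) is an instance of the defining property of a universal R-matrix. Part (2) is usually stated for $s>0$, as in \cite[Theorem 2.15]{H}. To pass to $s<0$, use the standard anti-isomorphism $\omega:U_{q^{-1}}(\hat{\Glie})\longrightarrow\qaf$, which exchanges $E_i$ with $F_i$, inverts $K_i$ and sends $h_{i,s}$ to $h_{i,-s}$. It negates weights and satisfies $\Delta\circ\omega=(\omega\otimes\omega)\circ\Delta^{\mathrm{op}}$, so it carries the statement for $s$ to the statement for $-s$.

\subsection{T-series and Theta series}
Fix a tuple $\Bp=(\Bp_i(v))_{i\in I}$ of polynomials of constant term 1, and write $\Bp_i(v)=\prod_k(1-c_{ik}v)$ with $c_{ik}\in\BC^{\times}$. For $\beta=\sum_in_i\alpha_i\in\BQ_+$, put $d(\beta):=\sum_in_i\deg\Bp_i$. Let $(\widetilde{B}_{ij}(q))$ be the inverse of the matrix $([b_{ij}]_q)$. For a sign $\varepsilon$, identified with $\pm1$, the T-series are the elements of $U^0[[u]]$ given by
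$$ T_i^{\varepsilon}(u):=\exp\Big(\sum_{s>0}\sum_{j\in I}\frac{\widetilde{B}_{ji}(q^s)}{[s]_q}\,h_{j,\varepsilon s}\,u^s\Big),\qquad T_{\Bp}^{\varepsilon}(u):=\prod_{i,k}T_i^{\varepsilon}(c_{ik}^{-\varepsilon}u). $$
The Theta series $\Theta_{\Bp}^{\varepsilon}(u)\in(U\otimes U)[[u]]$ is defined in \cite[Definition 9.2]{Z1} by
\begin{equation} \label{def: Theta}
\Delta(T_{\Bp}^{\varepsilon}(u))=(1\otimes T_{\Bp}^{\varepsilon}(u))\times\Theta_{\Bp}^{\varepsilon}(u)\times(T_{\Bp}^{\varepsilon}(u)\otimes1).
\end{equation}

For a given $\varepsilon$, let $P_u$ denote conjugation by $T_{\Bp}^{\varepsilon}(u)$ on $U^-$, and conjugation by $T_{\Bp}^{\varepsilon}(u)^{-1}$ on $U^+$. Since $[sb_{ij}]_q=[s]_q[b_{ij}]_{q^s}$, Eq.~\eqref{rel: h x} gives
$$ [\log T_i^{\varepsilon}(u),x_j^{\pm}(v)]=\mp\delta_{ij}\log(1-uv^{-\varepsilon})\,x_j^{\pm}(v). $$
Therefore the algebra homomorphisms $P_u$ act on generators by
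\begin{equation} \label{equ: P qaf}
P_u(x_i^{\pm}(v))=\prod_k\left(1-u(c_{ik}v)^{-\varepsilon}\right)x_i^{\pm}(v).
\end{equation}
In particular, $P_u$ maps $U^{\pm}_{\pm\beta}$ to polynomials in $U^{\pm}_{\pm\beta}[u]$ of degree at most $d(\beta)$.

\section{The conjugation formulas in the quantum affine case} \label{sec: proof qaf}

In this section we prove the main theorem. Part (2) below is \cite[Theorem 3.3]{Z2}. Part (1) is the polynomiality that gives a meaning to $\Theta_{\Bp}^{\pm}(1)$.

\begin{defi}
Let $\pi_{\Bp}^{\pm}:U^{\pm}\longrightarrow\BA_{\Bp}^{\pm}$ be the quotient map by the two-sided ideal generated by the coefficients of $\Bp_i(v)x_i^{\pm}(v)$, for $i\in I$. The algebras $\BA_{\Bp}^{\pm}$ inherit the weight grading.
\end{defi}

\begin{theorem} \label{thm: qaf}
Let $\Bp$ be an $I$-tuple of polynomials of constant term 1.
\begin{itemize}
\item[(1)] Both $\Theta_{\Bp}^{\pm}(u)$ are unitriangular. Their $\beta$-components are polynomials in $u$ of degree at most $d(\beta)$, with coefficients in $U^-_{-\beta}\otimes U^+_{\beta}$.
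\item[(2)] The following formulas hold, the first and fourth in $(U^-\ttimes\BA_{\Bp}^+)[[z]]$, and the second and third in $(\BA_{\Bp}^-\ttimes U^+)[[z]]$:
\end{itemize}
\begin{align*}
(\Id\otimes\pi_{\Bp}^+)(\BR^-(z))&=(T_{\Bp}^+(z)\otimes1)^{-1}\times(\tau_z\otimes\pi_{\Bp}^+)(\Theta_{\Bp}^+(1))\times(T_{\Bp}^+(z)\otimes1),\\
(\pi_{\Bp}^-\otimes\Id)(\BR^+(z))&=(1\otimes T_{\Bp}^+(z))\times(\pi_{\Bp}^-\otimes\tau_z)(\Theta_{\Bp}^+(1))\times(1\otimes T_{\Bp}^+(z))^{-1},\\
(\pi_{\Bp}^-\otimes\Id)(\BR^-(z))&=(1\otimes T_{\Bp}^-(z))\times(\pi_{\Bp}^-\otimes\tau_{z^{-1}})(\Theta_{\Bp}^-(1)^{-1})\times(1\otimes T_{\Bp}^-(z))^{-1},\\
(\Id\otimes\pi_{\Bp}^+)(\BR^+(z))&=(T_{\Bp}^-(z)\otimes1)^{-1}\times(\tau_{z^{-1}}\otimes\pi_{\Bp}^+)(\Theta_{\Bp}^-(1)^{-1})\times(T_{\Bp}^-(z)\otimes1).
\end{align*}
\end{theorem}

\begin{proof}
We attach the following data to the four formulas, in order.
$$ \begin{array}{c|cccc}
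\textrm{case}&\varepsilon&F&\tau&(a,b)\\ \hline
1&+&\BR^-(z)&\tau_z\otimes\Id&(z,1)\\
2&+&\BR^+(z)^{-1}&\Id\otimes\tau_z&(1,z)\\
3&-&\BR^-(z)&\Id\otimes\tau_{z^{-1}}&(1,z)\\
4&-&\BR^+(z)^{-1}&\tau_{z^{-1}}\otimes\Id&(z,1)
\end{array} $$
Write $T:=T_{\Bp}^{\varepsilon}$ and $\Theta:=\Theta_{\Bp}^{\varepsilon}$. The last column records that $\tau$ sends $T(u)\otimes1$ to $T(au)\otimes1$, and $1\otimes T(u)$ to $1\otimes T(bu)$.

\medskip

\noindent{\bf Step 1: comparison of weights.} For $h=h_{i,s}$, consider the two elements
\begin{align*}
X&:=\BR^-(z)\times(\tau_z\otimes\Id)\Delta(h)\times\BR^-(z)^{-1},\\
X'&:=\BR^+_{21}(z)^{-1}\times(\tau_z\otimes\Id)\Delta^{\mathrm{op}}(h)\times\BR^+_{21}(z)
\end{align*}
of $\mathbb{U}((z))$. By Theorem \ref{thm: Damiani}(2), $X$ is lower triangular, $X'$ is upper triangular, and both have diagonal part $(\tau_z\otimes\Id)\square(h)$. By Theorem \ref{thm: Damiani}(1) and Eq.~\eqref{equ: Gauss}, conjugation by $R^0(z)q^{-t_{\infty}}$ sends $X$ to $X'$. This conjugation restricts to a bijection of each $(U_{-\beta}\otimes U_{\beta})((z))$, so $X$ and $X'$ have the same support. As $\BQ_+\cap\BQ_-=\{0\}$, we get
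$$ X=X'=(\tau_z\otimes\Id)\square(h). $$
It follows that in all four cases
\begin{equation} \label{equ: intertwining}
F\times\tau(\Delta(h))=\tau(\square(h))\times F\quad\textrm{in}\quad\mathbb{L}:=\prod_{\beta\in\BQ_+}(U_{-\beta}\otimes U_{\beta})((z)).
\end{equation}
Indeed, case 1 is the equation for $X$, and case 2 is the flip of the equation for $X'$. Multiplying these two equations by $z^{-s}$ gives cases 3 and 4, because $\Delta(h)$ and $\square(h)$ have total degree $s$.

\medskip

\noindent{\bf Step 2: Theta series as a ratio.} The coefficients of $\log T(u)$ are linear combinations of the $h_{i,s}$. Exponentiating \eqref{equ: intertwining} in $\mathbb{L}[[u]]$ and using \eqref{def: Theta}, we find
$$ F\times(1\otimes T(bu))\times\tau(\Theta(u))\times(T(au)\otimes1)=(T(au)\otimes T(bu))\times F. $$
By \eqref{equ: R shape}, the components of $F$ have coefficients in $U^-\otimes U^+$. So this equation says
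\begin{equation} \label{equ: ratio qaf}
\tau(\Theta(u))=(\Id\otimes P_{bu})(F)^{-1}\times(P_{au}\otimes\Id)(F).
\end{equation}
The right-hand side is unitriangular. By \eqref{equ: P qaf}, its $\beta$-component is a polynomial in $u$ of degree at most $d(\beta)$ with coefficients in $(U^-_{-\beta}\otimes U^+_{\beta})[[z]]$. On the left-hand side, each coefficient of a power of $u$ is a Laurent polynomial in $z$, whose value at $z=1$ is the corresponding coefficient of $\Theta(u)$. This proves Part (1), and it allows us to put $u=1$ in \eqref{equ: ratio qaf}.

\medskip

\noindent{\bf Step 3: passing to the quotient.} At $u=1$, the product in \eqref{equ: P qaf} is $\Bp_i(v)$ times a unit of $\BC[v,v^{-1}]$. Thus $\pi_{\Bp}^{\pm}\circ P_1$ kills all the $x_{i,m}^{\pm}$. Applied to the corresponding tensor factor of $F$, it leaves only $F_0=1\otimes1$.

In cases 1 and 4 we have $b=1$, and $\Id\otimes\pi_{\Bp}^+$ removes the first factor of \eqref{equ: ratio qaf}:
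$$ (\Id\otimes\pi_{\Bp}^+)\,\tau(\Theta(1))=(T(z)\otimes1)\times(\Id\otimes\pi_{\Bp}^+)(F)\times(T(z)\otimes1)^{-1}. $$
In cases 2 and 3 we have $a=1$, and $\pi_{\Bp}^-\otimes\Id$ removes the second factor:
$$ (\pi_{\Bp}^-\otimes\Id)\,\tau(\Theta(1))=(1\otimes T(z))^{-1}\times(\pi_{\Bp}^-\otimes\Id)(F^{-1})\times(1\otimes T(z)). $$
Move the T-series to the other side, and take inverses in cases 3 and 4. This gives the four formulas. Their left-hand sides lie in the stated algebras by \eqref{equ: R shape}, hence so do their right-hand sides.
\end{proof}

Eq.~\eqref{equ: intertwining} is the statement that \cite[Proposition 2.2(2)]{Z2} deduces from \cite{KT,EKP}. Case 1 of Eq.~\eqref{equ: ratio qaf} is the key formula of \cite{Z2}, in the form of Remark 3.4 there.

\begin{rem}
The theorem applies to every finite-dimensional representation $\varphi$ of $U$, for the following well-known reason. The Laurent polynomials $\sum_mf_mv^m$ such that $\sum_mf_m\varphi(x_{i,-m}^{\pm})=0$ for both signs form a subspace of finite codimension in $\BC[v,v^{-1}]$. Taking commutators with $\varphi(h_{i,1})$ and $\varphi(h_{i,-1})$ shows that this subspace is an ideal. It therefore contains a polynomial $\Bp_i$ of constant term 1, and the restrictions of $\varphi$ to $U^{\pm}$ factor through $\pi_{\Bp}^{\pm}$.
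\end{rem}

\begin{example}
Take $\Glie=\mathfrak{sl}_2$ and $\Bp=1-cv$, and omit the Dynkin index. Then $\BR^-_{\alpha}(z)=(q^{-1}-q)\sum_{n>0}x_n^-\otimes x_{-n}^+z^n$. In case 1, the $\alpha$-component of \eqref{equ: ratio qaf} telescopes:
$$ \frac{(q^{-1}-q)u}{c}\sum_{n>0}\left(x_n^-\otimes x_{1-n}^+z^n-x_{n+1}^-\otimes x_{-n}^+z^{n+1}\right)=\frac{(q^{-1}-q)uz}{c}\,x_1^-\otimes x_0^+. $$
This matches the value of $\Theta^+_{\Bp,\alpha}(u)$ in \cite[Example 2.4]{Z2}.
\end{example}

\section{Preliminaries on shifted Yangians} \label{sec: Yangian}

This section recalls the definitions that enter the Yangian formulas. Of the shifted coproducts we need only the two formulas in Lemma \ref{lem: coproduct}.

\subsection{Generators and shifted coproducts}
Let $\mu$ be a coweight. The shifted Yangian $Y_{\mu}:=Y_{\mu}(\Glie)$ has generators $x_{i,n}^{\pm}$ of weight $\pm\alpha_i$ and commuting generators $\xi_{i,p}$ of weight 0, for $i\in I$, $n\in\BN$ and $p\in\BZ$; see \cite{FKPRW,HZ}. The ordinary Yangian is $Y_0$. The series $\xi_i(u):=\sum_p\xi_{i,p}u^{-p-1}$ is a Laurent series in $u^{-1}$ with leading term $u^{\langle\mu,\alpha_i\rangle}$. Among the defining relations are $[x_{i,m}^+,x_{j,n}^-]=\delta_{ij}\xi_{i,m+n}$ and
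$$ [\xi_{i,p+1},x_{j,n}^{\pm}]-[\xi_{i,p},x_{j,n+1}^{\pm}]=\pm\tfrac12b_{ij}(\xi_{i,p}x_{j,n}^{\pm}+x_{j,n}^{\pm}\xi_{i,p}). $$
For a polynomial $f=\sum_nf_nu^n$, put $x_i^{\pm}[f]:=\sum_nf_nx_{i,n}^{\pm}$. Define $h_i,t_i\in Y_{\mu}$ by
$$ \log\left(u^{-\langle\mu,\alpha_i\rangle}\xi_i(u)\right)=h_iu^{-1}+t_iu^{-2}+\cdots. $$
The first two nontrivial instances of the displayed relation are
\begin{equation} \label{rel: t x}
\left[h_i,x_j^{\pm}[f]\right]=\pm b_{ij}\,x_j^{\pm}[f],\qquad\left[t_i,x_j^{\pm}[f]\right]=\pm b_{ij}\,x_j^{\pm}[uf].
\end{equation}
From now on, $\tau_z:Y_{\mu}\longrightarrow Y_{\mu}[z]$ is the algebra homomorphism that sends $\xi_i(u)$ to $\xi_i(u-z)$ and $x_i^{\pm}[f(u)]$ to $x_i^{\pm}[f(u+z)]$. Thus $\tau_0=\Id$ and $\tau_z(t_i)\in t_i+zh_i+\BC[z]$.

For antidominant coweights $\zeta$ and $\eta$, the shift homomorphism $\iota_{\zeta,\eta}:Y_{\mu}\longrightarrow Y_{\mu+\zeta+\eta}$ is given by
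$$ x_{i,n}^+\mapsto x^+_{i,n-\langle\zeta,\alpha_i\rangle},\qquad x_{i,n}^-\mapsto x^-_{i,n-\langle\eta,\alpha_i\rangle},\qquad\xi_{i,p}\mapsto\xi_{i,p-\langle\zeta+\eta,\alpha_i\rangle}. $$
It is injective \cite[Corollary 3.16]{FKPRW} and sends $t_i$ to $t_i$. The maps $\iota_{0,\eta}$ identify the subalgebras generated by the $x_{i,n}^+$ in the various $Y_{\mu}$ with a single algebra $Y^+$. In the same way, the maps $\iota_{\zeta,0}$ yield an algebra $Y^-$ generated by the $x_{i,n}^-$.

The coproduct of $Y_0$ satisfies \cite[\S 4]{GNW}
$$ \Delta(t_i)=\square(t_i)-\Omega_i,\qquad\Omega_i:=\sum_{\gamma\in\Phi}(\alpha_i,\gamma)\,x_{\gamma}^-\otimes x_{\gamma}^+\in Y^-\otimes Y^+. $$
Here $x_{\gamma}^{\pm}$ are dual root vectors of $\Glie\subset Y_0$. They are Lie polynomials in the $x_{j,0}^{\pm}$, so they are fixed by $\tau_z$.

\begin{theorem} \label{thm: shifted coproduct}
There are algebra homomorphisms $\Delta_{\mu,\nu}:Y_{\mu+\nu}\longrightarrow Y_{\mu}\otimes Y_{\nu}$, called shifted coproducts, with the following properties.
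\begin{itemize}
\item[(1)] \cite[Theorem 4.12]{FKPRW} We have $\Delta_{0,0}=\Delta$, and for antidominant $\zeta$ and $\eta$,
$$ (\iota_{\zeta,0}\otimes\iota_{0,\eta})\circ\Delta_{\mu,\nu}=\Delta_{\mu+\zeta,\nu+\eta}\circ\iota_{\zeta,\eta}. $$
\item[(2)] \cite{Kn}, \cite[Lemma 2.5]{HZ} Modulo tensors whose first factor has nonzero weight, $\Delta_{\mu,\nu}(x_{i,n}^+)$ equals $\sum_{m\in\BN}\xi_{i,n-m-1}\otimes x_{i,m}^+$. Modulo tensors whose second factor has nonzero weight, $\Delta_{\mu,\nu}(x_{i,n}^-)$ equals $\sum_{m\in\BN}x_{i,m}^-\otimes\xi_{i,n-m-1}$.
\end{itemize}
\end{theorem}

\subsection{One-dimensional modules} \label{ss: one-dim}
Fix a one-dimensional $Y_{\lambda}$-module $K$, with character $\rho:Y_{\lambda}\longrightarrow\BC$. By \eqref{rel: t x}, $\rho$ vanishes on all spaces of nonzero weight, and hence on the $\xi_{i,p}$ with $p\geq0$. So $\Bp_i(u):=\rho(\xi_i(u))$ is a monic polynomial of degree $\langle\lambda,\alpha_i\rangle$. Let $w$ be a formal variable and put $\rho_w:=\rho\circ\tau_w:Y_{\lambda}\longrightarrow\BC[w]$.

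\begin{lem} \label{lem: coproduct}
Let $\mu$ and $\nu$ be coweights.
\begin{itemize}
\item[(1)] We have $\Delta_{\mu,\nu}(t_i)=\square(t_i)-\Omega_i$.
\item[(2)] There are algebra homomorphisms
$$ P_y:Y^{\pm}\longrightarrow Y^{\pm}[y],\qquad x_i^{\pm}[f(u)]\mapsto x_i^{\pm}[\Bp_i(u+y)f(u)]. $$
The restriction of $(\rho_w\otimes\Id)\circ\Delta_{\lambda,\nu}$ to $Y^+$ is $P_{-w}$, and so is the restriction of $(\Id\otimes\rho_w)\circ\Delta_{\mu,\lambda}$ to $Y^-$.
\end{itemize}
\end{lem}

\begin{proof}
The injective map $\iota_{\zeta,0}\otimes\iota_{0,\eta}$ preserves $\square(t_i)$ and $\Omega_i$. So Part (1) for $(\mu,\nu)$ is equivalent to Part (1) for $(\mu+\zeta,\nu+\eta)$. It holds for $(0,0)$, hence for antidominant pairs, hence for all pairs.

By Theorem \ref{thm: shifted coproduct}(2), the two restrictions in Part (2) send $x_{i,n}^{\pm}$ to $\sum_m\rho_w(\xi_{i,n-m-1})x_{i,m}^{\pm}$. This is $x_i^{\pm}[\Bp_i(u-w)u^n]$, because $\rho_w(\xi_i(u))=\Bp_i(u-w)$. In particular the homomorphisms $P_y$ exist.
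\end{proof}

Checking on generators, we see that on $Y^{\pm}$
\begin{equation} \label{equ: P commutes}
\ad_{t_i}\circ P_y=P_y\circ\ad_{t_i},\qquad\tau_z\circ P_y=P_{y+z}\circ\tau_z.
\end{equation}
On $Y^{\pm}_{\pm\beta}$, the operator $P_z$ is a polynomial in $z$ with leading term $z^{\langle\lambda,\beta\rangle}\Id$, since the $\Bp_i$ are monic. It therefore has an inverse in $\mathrm{End}(Y^{\pm}_{\pm\beta})((z^{-1}))$. These inverses form an automorphism of the algebra $\bigoplus_{\beta}Y^{\pm}_{\pm\beta}((z^{-1}))$:
$$ \mathrm{C}^{\pm}_{K,z}:=P_z^{-1},\qquad x_i^{\pm}[f(u)]\mapsto x_i^{\pm}\left[\frac{f(u)}{\Bp_i(u+z)}\right], $$
where the fraction is expanded in $\BC[u][[z^{-1}]]$. Its restriction to $Y^{\pm}[z]$ is the homomorphism of the same name in \cite[\S 4.5]{Z2}, as the two agree on generators.

\subsection{The unitriangular R-matrix and Theta series}
Both objects are defined as solutions to intertwining equations. By \cite[Theorem 4.1]{GTLW}, there is a unique unitriangular series $\CR^-(z)$, with $\CR^-_{\beta}(z)\in(Y^-_{-\beta}\otimes Y^+_{\beta})[[z^{-1}]]$, such that in the ordinary Yangian
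\begin{equation} \label{def: R Yangian}
\CR^-(z)\times(\tau_z\otimes\Id)\Delta(t_i)=(\tau_z\otimes\Id)\square(t_i)\times\CR^-(z)\quad\textrm{for $i\in I$.}
\end{equation}

The Theta series $\Theta_K^{\mu,\nu}(w)$ of \cite[Theorem 5.7, Proposition 5.11]{Z1} is the unique unitriangular sum, with $\beta$-component in $((Y_{\mu})_{-\beta}\otimes(Y_{\nu})_{\beta})((w^{-1}))$, such that
\begin{equation} \label{def: Theta Yangian}
\begin{split}
&\Theta_K^{\mu,\nu}(w)\times(\Id\otimes\rho_w\otimes\Id)(\Delta_{\mu,\lambda}\otimes\Id)\Delta_{\mu+\lambda,\nu}(x)\\
&\qquad=(\Id\otimes\rho_w\otimes\Id)(\Id\otimes\Delta_{\lambda,\nu})\Delta_{\mu,\lambda+\nu}(x)\times\Theta_K^{\mu,\nu}(w)
\end{split}
\end{equation}
for all $x\in Y_{\mu+\lambda+\nu}$. This is the definition adopted in \cite{Z2}. We shall use the equation only for $x=t_i$.

\section{The conjugation formulas in the Yangian case} \label{sec: proof Yangian}

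In this section we prove the Yangian formulas, for homomorphisms from $Y^{\pm}$ to an arbitrary algebra $\BA$. As before, the first part of the theorem justifies the evaluation of the Theta series.

\begin{theorem} \label{thm: Yangian}
Let $\mu,\lambda,\nu$ be coweights, and let $K$ be a one-dimensional $Y_{\lambda}$-module on which $\xi_i(u)$ acts as $\Bp_i(u)$.
\begin{itemize}
\item[(1)] Each $\Theta_{K,\beta}^{\mu,\nu}(w)$ is a polynomial in $w$ of degree at most $\langle\lambda,\beta\rangle$ with coefficients in $Y^-_{-\beta}\otimes Y^+_{\beta}$. It does not depend on $\mu$ and $\nu$.
\item[(2)] If an algebra homomorphism $\varphi:Y^+\longrightarrow\BA$ kills $x_i^+[\Bp_if]$ for all $i\in I$ and $f\in\BC[u]$, then in $\prod_{\beta}(Y^-_{-\beta}\otimes\BA)((z^{-1}))$ we have
$$ (\Id\otimes\varphi)(\CR^-(z))=(\mathrm{C}^-_{K,z}\circ\tau_z\otimes\varphi)(\Theta_K^{\mu,\nu}(0)). $$
\item[(3)] If an algebra homomorphism $\varphi:Y^-\longrightarrow\BA$ kills $x_i^-[\Bp_if]$ for all $i\in I$ and $f\in\BC[u]$, then in $\prod_{\beta}(\BA\otimes Y^+_{\beta})((z^{-1}))$ we have
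$$ (\varphi\otimes\Id)(\CR^-(-z))=(\varphi\otimes\mathrm{C}^+_{K,z}\circ\tau_z)(\Theta_K^{\mu,\nu}(0)^{-1}). $$
\end{itemize}
\end{theorem}

\begin{proof}
Let $(a,b)$ be $(z,0)$ or $(0,z)$. Write $F:=\CR^-(a-b)$ and $\Theta(w):=\Theta_K^{\mu,\nu}(w)$. The three sums
$$ A:=(P_{a-w}\otimes\Id)(F),\qquad B:=(\Id\otimes P_{b-w})(F),\qquad G:=(\tau_a\otimes\tau_b)(\Theta(w)) $$
are unitriangular elements of the algebra
$$ \mathbb{M}:=\prod_{\beta\in\BQ_+}\left((Y_{\mu})_{-\beta}\otimes(Y_{\nu})_{\beta}\right)((z^{-1}))((w^{-1})). $$
For $A$ and $B$, this is because $P_y$ has bounded degree in $y$ on each weight space. For $G$, the map $\tau_a\otimes\tau_b$ is applied to each coefficient of a power of $w$.

Let $D_i$ be the derivation of $\mathbb{M}$ given by the commutator with $(\tau_a\otimes\tau_b)\square(t_i)$. Since $\tau_z(t_i)\in t_i+zh_i+\BC[z]$, it acts on $\beta$-components by
\begin{equation} \label{equ: D}
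D_i(X_{\beta})=[\square(t_i),X_{\beta}]-(a-b)(\alpha_i,\beta)X_{\beta}.
\end{equation}

\medskip

\noindent{\bf Step 1: three first order equations.} Put $\Omega_i':=(P_{a-w}\otimes\Id)(\Omega_i)$ and $\Omega_i'':=(\Id\otimes P_{b-w})(\Omega_i)$. We claim that
\begin{equation} \label{equ: three}
D_i(A)=-A\,\Omega_i',\qquad D_i(B)=-B\,\Omega_i'',\qquad D_i(G)=\Omega_i''\,G-G\,\Omega_i'.
\end{equation}

Eq.~\eqref{def: R Yangian}, with $a-b$ in place of $z$, says that $D_i(F)=-F\,\Omega_i$ when $\mu=\nu=0$. By \eqref{rel: t x} and \eqref{equ: D}, the action of $D_i$ on series with coefficients in $Y^-\otimes Y^+$ does not depend on $\mu$ and $\nu$. So $D_i(F)=-F\,\Omega_i$ holds in general. Apply to it the homomorphisms $P_{a-w}\otimes\Id$ and $\Id\otimes P_{b-w}$, which commute with $D_i$ by \eqref{equ: P commutes}. This gives the first two equations.

For the third, take $x=t_i$ in \eqref{def: Theta Yangian} and compute both sides by Lemma \ref{lem: coproduct}. Note that $\rho_w$, applied to either tensor factor, kills $\Omega_i$. After cancelling the scalar $\rho_w(t_i)$, we obtain
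$$ \Theta(w)\times\left(\square(t_i)-(P_{-w}\otimes\Id)(\Omega_i)\right)=\left(\square(t_i)-(\Id\otimes P_{-w})(\Omega_i)\right)\times\Theta(w). $$
Now apply $\tau_a\otimes\tau_b$. This map fixes $\Omega_i$, so by \eqref{equ: P commutes} the result is the third equation.

\medskip

\noindent{\bf Step 2: Theta series as a ratio.} Set $X:=BGA^{-1}$. From \eqref{equ: three} we get $D_i(A^{-1})=\Omega_i'A^{-1}$, and the Leibniz rule gives
$$ D_i(X)=B\left(-\Omega_i''G+(\Omega_i''G-G\Omega_i')+G\Omega_i'\right)A^{-1}=0\quad\textrm{for all $i\in I$.} $$
Let $\beta\neq0$, and choose $i$ with $(\alpha_i,\beta)\neq0$. As $a-b=\pm z$, the operator \eqref{equ: D} raises by exactly one the top degree in $z$ of a nonzero Laurent series in $z^{-1}$, so it is injective on such series. Applying this to the coefficient of each power of $w$ in $X_{\beta}$, we find $X_{\beta}=0$. Thus $X=1\otimes1$, that is,
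\begin{equation} \label{equ: ratio Yangian}
(\tau_a\otimes\tau_b)(\Theta(w))=(\Id\otimes P_{b-w})(F)^{-1}\times(P_{a-w}\otimes\Id)(F).
\end{equation}
The $\beta$-component of the right-hand side is a polynomial in $w$ of degree at most $\langle\lambda,\beta\rangle$ with coefficients in $(Y^-_{-\beta}\otimes Y^+_{\beta})((z^{-1}))$, and it does not involve $\mu$ or $\nu$. The coefficient of $z^0$ on the left-hand side is $\Theta(w)$. This proves Part (1), and it allows us to put $w=0$ in \eqref{equ: ratio Yangian}.

\medskip

\noindent{\bf Step 3: applying $\varphi$.} The hypothesis of Part (2) or (3) says that $\varphi\circ P_0$ kills all generators of $Y^+$ or $Y^-$, respectively. For Part (2), take $(a,b)=(z,0)$ and apply $\Id\otimes\varphi$, which removes the first factor of \eqref{equ: ratio Yangian}:
$$ (\tau_z\otimes\varphi)(\Theta(0))=(P_z\otimes\varphi)(\CR^-(z)). $$
For Part (3), take $(a,b)=(0,z)$, apply $\varphi\otimes\Id$, which removes the second factor, and invert:
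$$ (\varphi\otimes\tau_z)(\Theta(0)^{-1})=(\varphi\otimes P_z)(\CR^-(-z)). $$
The formulas follow on applying $\mathrm{C}^-_{K,z}\otimes\Id$ and $\Id\otimes\mathrm{C}^+_{K,z}$, respectively.
\end{proof}

\begin{rem}
In \cite[Theorem 7.3(1)]{Z2}, $\varphi$ is a finite-dimensional representation, on a space $N$, of the subalgebra of $Y_{\nu}$ generated by $Y^+$ and the $\xi_{i,p}$. The hypothesis there is that all the $x_{i,n}^+$ act as zero on $K\otimes N$. By Lemma \ref{lem: coproduct}(2), the element $x_i^+[f]$ acts on $K\otimes N$ as $\varphi(x_i^+[\Bp_if])$. So this is the hypothesis of Part (2), with $\BA=\mathrm{End}(N)$. In the same way, the vanishing of the $x_{i,n}^-$ on $M\otimes K$, assumed in \cite[Theorem 7.3(2)]{Z2}, is the hypothesis of Part (3). Hence Theorem \ref{thm: Yangian} contains both statements.
\end{rem}

\begin{example}
Fix $i\in I$. On $Y^-_{-\alpha_i}\otimes Y^+_{\alpha_i}$, let $\sigma_1$ and $\sigma_2$ raise by one the index $n$ of $x_{i,n}^{\pm}$ in the first and second tensor factor, respectively. Eq.~\eqref{def: R Yangian} gives $\CR^-_{\alpha_i}(z)=(z+\sigma_1-\sigma_2)^{-1}(x_{i,0}^-\otimes x_{i,0}^+)$. So the $\alpha_i$-component of \eqref{equ: ratio Yangian} yields a divided difference:
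$$ \Theta_{K,\alpha_i}^{\mu,\nu}(w)=\frac{\Bp_i(\sigma_1-w)-\Bp_i(\sigma_2-w)}{\sigma_1-\sigma_2}\,(x_{i,0}^-\otimes x_{i,0}^+). $$
For $\Bp_i(u)=u(u-c)$, the fraction is $\sigma_1+\sigma_2-2w-c$. This matches the computation for $\mathfrak{sl}_2$ in \cite[Remark 4.11]{Z2}.
\end{example}

\begin{thebibliography}{FKPRW}

\bibitem[B]{B} J.~Beck, {\it Braid group action and quantum affine algebras}, Comm. Math. Phys. {\bf 165} (1994), 555--568.

\bibitem[Da1]{Da1} I.~Damiani, {\it La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. {\bf 31} (1998), 493--523.

\bibitem[Da2]{Da2} I.~Damiani, {\it From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. {\bf 51} (2015), 131--171.

\bibitem[EKP]{EKP} B.~Enriquez, S.~Khoroshkin and S.~Pakuliak, {\it Weight functions and Drinfeld currents}, Comm. Math. Phys. {\bf 276} (2007), 691--725.

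\bibitem[FKPRW]{FKPRW} M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov and A.~Weekes, {\it Comultiplication for shifted Yangians and quantum open Toda lattice}, Adv. Math. {\bf 327} (2018), 349--389.

\bibitem[FH]{FH} E.~Frenkel and D.~Hernandez, {\it Baxter's relations and spectra of quantum integrable models}, Duke Math. J. {\bf 164} (2015), 2407--2460.

\bibitem[GTLW]{GTLW} S.~Gautam, V.~Toledano Laredo and C.~Wendlandt, {\it The meromorphic R-matrix of the Yangian}, Progr. Math. {\bf 340} (2021); arXiv:1907.03525.

\bibitem[GNW]{GNW} N.~Guay, H.~Nakajima and C.~Wendlandt, {\it Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. {\bf 338} (2018), 865--911.

\bibitem[H]{H} D.~Hernandez, {\it Stable maps, Q-operators and category $\mathcal{O}$}, Represent. Theory {\bf 26} (2022); arXiv:1902.02843.

\bibitem[HZ]{HZ} D.~Hernandez and H.~Zhang, {\it Shifted Yangians and polynomial R-matrices}, Publ. Res. Inst. Math. Sci. {\bf 60} (2024), 1--69.

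\bibitem[KT]{KT} S.~Khoroshkin and V.~Tolstoy, {\it Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl realizations for quantum affine algebras}, arXiv:hep-th/9404036.

\bibitem[Kn]{Kn} H.~Knight, {\it Spectra of tensor products of finite dimensional representations of Yangians}, J. Algebra {\bf 174} (1995), 187--196.

\bibitem[M]{M} J.~Milot, {\it Coproduct of modified Drinfeld--Cartan series for Yangians and quantum affine algebras in type A}, arXiv:2603.09537.

\bibitem[N]{N} A.~Negu\c{t}, {\it A new new coproduct on quantum loop algebras}, arXiv:2602.01130.

\bibitem[Z1]{Z1} H.~Zhang, {\it Theta series for quantum loop algebras and Yangians}, Comm. Math. Phys. {\bf 405} (2024); arXiv:2307.04043.

\bibitem[Z2]{Z2} H.~Zhang, {\it Unitriangular R-matrices of quantum affine algebras and Yangians via Theta series}, arXiv:2607.02287.

\end{thebibliography}

\end{document}
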